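\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\st}{st}

\title{A product theorem for NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Breuillard, Green and Tao \cite{BGT} proved that a finite set $A\subseteq \mathrm{GL}_n(\mathbb C)$ with $|A^3|\leq K|A|$, $K\geq 2$, is covered by $K^{O_n(1)}$ cosets of a nilpotent subgroup. This rests on the \emph{product theorem} for simple algebraic groups, due to them and to Pyber and Szab\'o \cite{PS}, after work of Helfgott \cite{Hel} and Hrushovski \cite{Hru}. Like Jordan's theorem on finite linear groups and the Szemer\'edi--Trotter theorem, the statement about nilpotent subgroups is false over $\mathbb F_p^{\mathrm{alg}}$. Since Chernikov and Starchenko \cite{CS}, model theorists have explained such differences between the characteristics by distality. Simon \cite{Simon} showed that distal theories \emph{uniformly cut finite sets}, and that an NIP theory does so exactly when its generically stable types are realized. He asked what prevents an NIP theory from having a distal expansion, and whether ACF$_p$ has an NIP expansion with this weaker property.

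We show that in NIP theories, generic stability is the only obstruction to theorems of these three kinds. The main result is Theorem \ref{th_main}. It says that a group $G$ definable in an NIP theory either has a nontrivial generically stable subgroup, or has the following property: there are constants $C,C_1,C_2,\ldots$ such that for each $s$, every finite $A\subseteq G$ with $|A^3|\leq K|A|$, $K\geq 2$, is covered by
\[
K^{C_s}|A|^{C/s}
\]
cosets of a nilpotent subgroup of class at most $s$. The property therefore holds for all groups interpretable in distal structures and all groups definable in linearly ordered NIP structures. For subgroups of $\mathrm{GL}_n(\mathbb C)$ the bound is weaker than that of \cite{BGT}, but it still gives the product theorem in characteristic zero, by a proof with no algebraic geometry. In the generality of Theorem \ref{th_main}, an exponent of order $1/s$ is necessary.

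Under the same hypothesis, finite subgroups of $G$ have nilpotent subgroups of bounded index (Theorem \ref{th_jordan}). A negative answer to Simon's question on ACF$_p$ follows. Distal expansions of ACF$_p$ were ruled out in \cite{CS}, and strongly $n$-distal NIP expansions in \cite{CW}. Finally, cutting finite sets suffices for a power saving in the K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{k,t}$-free definable relations (Theorem \ref{th_inc}). This was known for distal theories \cite{CGS,CPS}.

Our concern is the range where $K$ is a small power of $|A|$. For bounded $K$ there is a structure theorem valid in all groups \cite{BGT2}; see \cite{Quant} for quantitative work on it, and \cite{BT} for the failure of polynomial bounds. Controlling stabilizers by VC theory is a known technique \cite{HPP,AFZ,CPT}. Conant and Pillay \cite{CP} apply it to approximate groups whose own translates have bounded VC-dimension, whereas our sets $A$ are arbitrary. Coarse dimension is taken from \cite{Hru}. The principle that commutators with small elements shrink comes from the classical proofs of Jordan's theorem, and Breuillard and Green \cite{BG} used it for approximate subgroups of unitary groups.

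\section{Generically stable types and groups}

This section turns the model-theoretic hypothesis into three combinatorial conditions on a group. Background can be found in \cite{Guide}.

We fix a complete NIP theory $T$. Parameters and imaginary sorts are allowed in definitions. For a finite nonempty set $Z$, put $\mu_Z(X)=|X\cap Z|/|Z|$. In a group, $X^g=g^{-1}Xg$ and $[g,h]=g^{-1}h^{-1}gh$.

The first part of the next fact is the Sauer--Shelah lemma. The second is the $\epsilon$-net theorem \cite{HW}, applied to symmetric differences.

\begin{fact}\label{fact_vc}
(1) For every finite set $\Delta$ of formulas $\phi(x;y)$ there is $d$ such that, for $n\geq2$, any $n$ instances of formulas of $\Delta$ have at most $n^d$ consistent truth assignments.

(2) For every $d$ there is $C\geq 1$ with the following property. Let $\X$ be a family of sets with at most $n^d$ traces on any set of size at most $n$, for all $n\geq 2$. If $Z$ is finite and nonempty and $0<\epsilon\leq 1/2$, there is $W\subseteq Z$ of size at most $\epsilon^{-C}$ such that $\mu_Z(X\sd X')\leq\epsilon$ whenever $X,X'\in\X$ have the same trace on $W$.
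\end{fact}

Following \cite{Simon}, $T$ \emph{uniformly cuts finite sets} in a sort if for each $\epsilon>0$ there is a uniformly definable family of sets $X$ such that, for every large enough finite subset $Y$ of the sort, every number in $[0,1]$ is within $\epsilon$ of some $\mu_Y(X)$. Taking $\epsilon=1/6$ and adding all sets of some bounded size, we get a uniformly definable family $\mathcal C$ such that
\begin{equation}\label{eq_cut}\tag{$*$}
\text{for all finite $Y$ with $|Y|\geq2$, some $X\in\mathcal C$ has }\tfrac13\leq\mu_Y(X)\leq\tfrac23 .
\end{equation}

\begin{fact}[{\cite[Corollary 1.3 and Proposition 3.3]{Simon}}]\label{fact_simon}
(1) An ultraproduct of measures of the form $\mu_Y$ is generically stable.

(2) $T$ uniformly cuts finite sets in a sort if and only if every generically stable type in that sort is realized.
\end{fact}

\begin{defi}
A type-definable group $H$ is \emph{generically stable} if some generically stable global type concentrates on $H$ and is invariant under left translation by $H$.
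\end{defi}

If the type is realized, then $H$ is trivial. So a group living in a sort where $T$ uniformly cuts finite sets has no nontrivial generically stable subgroup. This covers every sort with a definable linear order. It also covers every imaginary sort of a distal theory, as distality passes to $T^{\mathrm{eq}}$ (see \cite{ACGZ}).

Let $G$ be any group and $\X$ a family of subsets of $G$. A \emph{test} is a pair $(w,X)\in G\times\X$. Two elements $g,g'\in G$ \emph{agree} on it if $w\in X^g\Leftrightarrow w\in X^{g'}$.

\begin{defi}
Let $d\geq2$. A \emph{$d$-system} on $G$ is a family $\X$ of subsets of $G$, closed under left and right translation, such that:
\begin{enumerate}
\item[(S1)] for $n\geq2$, $\X$ has at most $n^d$ traces on any set of at most $n$ elements;
\item[(S2)] for $n\geq2$, agreement on any set of at most $n$ tests is an equivalence relation with at most $n^d$ classes;
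\item[(S3)] for every finite $Y\subseteq G$ with $|Y|\geq2$ there is $X\in\X$ such that either $1/d\leq\mu_Y(X)\leq1-1/d$, or $\mu_Y(X\sd hX)\geq1/d$ for some $h\in Y$.
\end{enumerate}
In the first case of (S3), we say that $X$ \emph{splits} $Y$.
\end{defi}

\begin{prop}\label{prop_system}
Let $G$ be a group definable in $M\models T$. Assume that $G$ has no nontrivial generically stable subgroup, over any elementary extension of $M$. Then $G(M)$ has a $d$-system for some $d$.
\end{prop}
\begin{proof}
Name the parameters defining $G$. For a finite set $\Delta$ of formulas, let $\X_\Delta$ consist of the two-sided translates of the subsets of $G$ defined by instances of $\Delta$. By Fact \ref{fact_vc}(1), it satisfies (S1) and (S2) for all large $d$. Condition (S3) gets weaker as $d$ grows. So if the proposition fails, then for each pair $(\Delta,d)$ there is a counterexample $Y_{\Delta,d}$ to (S3). When $\Delta$ contains $x=y$, no singleton splits $Y_{\Delta,d}$, and hence $|Y_{\Delta,d}|>d$.

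Order the pairs $(\Delta,d)$ coordinatewise, and take an ultrafilter which contains the set of pairs above any given one. Let $M^*$ be the ultrapower of $M$. Let $Y^*$ and $\mu$ be the ultraproducts of the sets $Y_{\Delta,d}$ and of their counting measures. Every definable set has $\mu$-measure $0$ or $1$, and singletons have measure $0$. By Fact \ref{fact_simon}(1), $\mu$ is a non-realized generically stable type over $M^*$. Let $p$ be its global $M^*$-definable extension.

For each formula $\phi$, the set
\[
\Stab_\phi(p)=\{g\in G:\ X\in p\Leftrightarrow gX\in p\ \text{ for all }X\in\X_{\{\phi\}}\}
\]
is an $M^*$-definable subgroup. It contains $Y^*$, because the second case of (S3) fails. So it has measure $1$ and belongs to $p$. Thus $p$ concentrates on its left stabilizer $\bigcap_\phi\Stab_\phi(p)$, which is a nontrivial generically stable subgroup.
\end{proof}

Conjugation of the members of $\X$ is controlled by few tests, in the following sense.

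\begin{lemma}\label{lem_tests}
There is $C_0=C_0(d)\geq 1$ with the following property. Let $\X$ be a $d$-system on $G$, let $Z\subseteq G$ be finite and nonempty, and let $0<\epsilon\leq1/2$. Then there is a set $\T$ of at most $\epsilon^{-C_0}$ tests such that, for every $X\in\X$, some $X_0\in\X$ satisfies
\[
\mu_Z(X\sd X_0)\leq\epsilon\quad\text{and}\quad\mu_Z(X_0^g\sd X_0^{g'})\leq\epsilon
\]
for all $g,g'$ which agree on $\T$.
\end{lemma}
\begin{proof}
Take $W$ from Fact \ref{fact_vc}(2). Let $\X_0\subseteq\X$ contain one set for each trace on $W$, and put $\T=W\times\X_0$. By (S1), $|\T|\leq\epsilon^{-C(d+1)}$. Given $X$, let $X_0\in\X_0$ have the same trace on $W$. If $g$ and $g'$ agree on $\T$, then $X_0^g$ and $X_0^{g'}$ are members of $\X$ with equal traces on $W$. Both inequalities now follow from the choice of $W$.
\end{proof}

\section{Small tripling and the main result}

Let $(G,\X)$ be a non-principal ultraproduct of groups $G_n$, $n<\omega$, with $d$-systems $\X_n$, for a fixed $d$. By a \emph{pseudofinite} set we mean an ultraproduct of finite sets. Its size is a nonstandard integer. By \L o\'s's theorem, (S1)--(S3) and Lemma \ref{lem_tests} hold for pseudofinite sets and nonstandard $\epsilon$.

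Fix an infinite nonstandard integer $\xi$. The \emph{coarse dimension} of a pseudofinite set is
\[
\delta(Z)=\st\left(\frac{\log|Z|}{\log\xi}\right),\qquad\delta(\emptyset)=-\infty .
\]
A \emph{$\sigma$-set} is a countable union $Y=\bigcup_kZ_k$ of pseudofinite sets, and we put $\delta(Y)=\sup_k\delta(Z_k)$. By $\aleph_1$-saturation, a pseudofinite subset of $Y$ is covered by finitely many $Z_k$. So $\delta$ is well defined and monotone, and $\delta(Y\cup Y')=\max(\delta(Y),\delta(Y'))$. Saturation also shows that if $\delta(Y)<\beta$, then $Y$ is contained in a pseudofinite set of size at most $\xi^\beta$. The intersection of a $\sigma$-set with a boolean combination of members of $\X$ is a $\sigma$-set. So is the subgroup generated by a $\sigma$-set, and we call such a subgroup a \emph{$\sigma$-subgroup}.

The plan is to let a $\sigma$-subgroup $H$ act by translation on $\X$, modulo sets which meet $H$ in small dimension. The first lemma will show that the kernel of this action is smaller than $H$. The second puts many commutators in the kernel.

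\begin{lemma}\label{lem_move}
Let $H$ be a nontrivial $\sigma$-subgroup of $G$, and let $\beta'$ be a real number with $\beta'<\delta(H)<\infty$. Then $\delta(H\cap(X\sd hX))>\beta'$ for some $h\in H$ and $X\in\X$.
\end{lemma}
\begin{proof}
If $\beta'<0$, we only need the set to be nonempty. Apply (S3) to $\{1,h\}$, where $1\neq h\in H$. If $X$ splits this set, then $h\in X\sd hX$. The other case of (S3) gives what we want directly.

Now let $\beta'\geq0$ and suppose that the lemma fails. Put $\beta=\delta(H)$, $\gamma=(\beta-\beta')/2$ and $\theta=\xi^{\beta-\gamma}$. Note that $\theta$ is infinite. Every pseudofinite $P\subseteq H$ with $|P|>\theta$ is split by a member of $\X$. Indeed, the second case of (S3) would give a set $H\cap(X\sd hX)$ of dimension at least $\beta-\gamma>\beta'$.

Choose a pseudofinite $Y\subseteq H$ with $1\in Y$ and $\delta(Y)>\beta-\gamma$. Split the product set $YY$, and go on splitting the pieces until they all have size at most $\theta$. (This is done in each factor of the ultraproduct.) All the final pieces have size at least $\theta/d$. So we have used a pseudofinite family $(X_j)$ of at most $d|YY|/\theta$ sets, and the index set has dimension at most $\gamma$.

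Fix $h\in Y$. If $y\in Y$ and $hy$ lie in different pieces, then $y\in X_j\sd h^{-1}X_j$ for some $j$. The largest of the sets $Y\cap(X_j\sd h^{-1}X_j)$ has dimension at most $\beta'$. Hence their union has dimension at most $\beta'+\gamma=\beta-\gamma<\delta(Y)$.

So for each $h\in Y$, at least half of the $y\in Y$ lie in the same piece as $hy$. By double counting, there is $y\in Y$ whose piece contains $hy$ for at least half of the $h\in Y$. Then $|Y|\leq2\theta$, contrary to the choice of $Y$.
\end{proof}

\begin{lemma}\label{lem_step}
Let $\Gamma$ be a $\sigma$-subgroup of finite dimension, $A\subseteq\Gamma$ a pseudofinite set, and $H$ a normal $\sigma$-subgroup of $\Gamma$. Let $c>0$ be real. There are a pseudofinite set $\T$ of tests with $\delta(\T)\leq2C_0c$, and a $\sigma$-subgroup $H'\leq H$ normal in $\Gamma$, such that:

$(i)$ if $g,g'\in A$ agree on $\T$ and $h\in H$, then $[g^{-1}g',h]\in H'$;

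$(ii)$ either $H'=1$ or $\delta(H')\leq\delta(H)-c$.
\end{lemma}
\begin{proof}
Put $\alpha=\delta(H)$. For $X,X'\in\X$, write $X\sim X'$ if
\[
\delta(H\cap(X\sd X'))\leq\alpha-c .
\]
This is an equivalence relation. It is preserved by left translation by $H$ and by conjugation by $\Gamma$. Let
\[
S=\{h\in H:\ hX\sim X\text{ for all }X\in\X\}.
\]
Then $S$ is a subgroup. It is normal in $\Gamma$, because $h^gX=(hX^{g^{-1}})^g$.

Choose a pseudofinite $Z\supseteq H$ with $|Z|\leq\xi^{\alpha+c}$. Let $\T$ be given by Lemma \ref{lem_tests} for $Z$ and $\epsilon=\xi^{-2c}$, so that $\delta(\T)\leq2C_0c$. Observe that $\mu_Z(X\sd X')\leq\epsilon$ implies $X\sim X'$. So if $g,g'\in A$ agree on $\T$, then for every $X\in\X$ there is $X_0$ with
\[
X^g\sim X_0^g\sim X_0^{g'}\sim X^{g'}.
\]
Let $D$ be the set of quotients $g^{-1}g'$ of such pairs. It is pseudofinite and symmetric, and we have shown that $X^a\sim X$ for all $a\in D$ and $X\in\X$. For $a\in D$ and $h\in H$, it follows that
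\[
[a,h]X=\bigl(h^{-1}(hX)^{a^{-1}}\bigr)^a\sim h^{-1}(hX)^{a^{-1}}\sim h^{-1}hX=X .
\]
Thus $[a,h]\in S$.

Let $H'$ be generated by the $\Gamma$-conjugates of these commutators. It is a normal $\sigma$-subgroup of $\Gamma$, it is contained in $S$, and $(i)$ holds. For $h\in H'$ and $X\in\X$, we have $\delta(H'\cap(X\sd hX))\leq\alpha-c$. So $(ii)$ follows from Lemma \ref{lem_move}.
\end{proof}

We will apply Lemma \ref{lem_step} $s$ times. Taking a separate partition of $A$ at each step would multiply the numbers of classes, and give a trivial bound. Instead we apply (S2) once, to all the tests together.

\begin{thm}\label{th_main}
Let $G$ be a group definable in an NIP theory, with no nontrivial generically stable subgroup. More generally, let $G$ be any group with a $d$-system. There is $C=C(d)$, and for all integers $s\geq1$ and $m\geq0$ there is $C'=C'(d,s,m)$, such that the following holds.

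If $A\subseteq G$ is finite and nonempty, $K\geq2$ and $|A^3|\leq K|A|$, then $A$ is covered by at most $K^{C'}|A|^{C/s}$ left cosets of a subgroup $N\leq\langle A\rangle$ which is nilpotent of class at most $s$.

Moreover, the conjugates of $N$ by the elements of $(A\cup A^{-1}\cup\{1\})^m$ together generate a nilpotent group of class at most $s$.
\end{thm}
\begin{proof}
By Proposition \ref{prop_system}, it is enough to consider groups with a $d$-system. Put $C=4dC_0+1$, and suppose that no $C'$ works for some $s$ and $m$. For each $n$, take a counterexample $(G_n,\X_n,A_n,K_n)$ for $C'=n$. Since $N=1$ does not work, $|A_n|>K_n^n$. Thus $|A_n|\to\infty$ and $K_n\leq|A_n|^{1/n}$.

Let $(G,\X,A)$ now denote a non-principal ultraproduct of these counterexamples, and put $\xi=|A|$. By the Ruzsa inequalities \cite[Lemma 3.4]{Tao},
\[
|(A_n\cup A_n^{-1}\cup\{1\})^k|\leq K_n^{O_k(1)}|A_n|
\]
for each $k$. So the $\sigma$-subgroup $\Gamma=\langle A\rangle$ has dimension $1$.

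Start with $H_0=\Gamma$ and apply Lemma \ref{lem_step} repeatedly, with $c=2/s$. We get normal subgroups $H_0\geq H_1\geq\cdots\geq H_s$ of $\Gamma$, and sets of tests $\T_0,\ldots,\T_{s-1}$. If $H_s$ were nontrivial, it would have dimension at most $1-sc<0$. So $H_s=1$.

The union $\T$ of the $\T_i$ has dimension at most $4C_0/s$. By (S2), agreement on $\T$ partitions $A$ into at most $\xi^{C/s}$ classes. Let $D$ be the set of $g^{-1}g'$ with $g,g'$ in the same class. Let $\Lambda$ be the normal subgroup of $\Gamma$ consisting of the elements which act trivially by conjugation on every $H_i/H_{i+1}$. Then $D\subseteq\Lambda$ by $(i)$. By induction, the $(i+1)$-st term of the lower central series of $\Lambda$ lies in $H_i$. So $\Lambda$ is nilpotent of class at most $s$.

Let $D'\subseteq\Lambda$ be the pseudofinite set of conjugates of elements of $D$ by elements of $(A\cup A^{-1}\cup\{1\})^m$. All left-normed commutators with $s+1$ entries from $D'$ are trivial. For almost all $n$, the same is true of the corresponding set $D'_n$, and so $\langle D'_n\rangle$ is nilpotent of class at most $s$. Also, for almost all $n$, the set $A_n$ is partitioned into at most $|A_n|^{C/s}$ classes, each contained in a left coset of $N=\langle D_n\rangle$. This contradicts the choice of $A_n$.
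\end{proof}

The product theorem is usually stated as a growth estimate. That form follows when chains of centralizers have bounded length, as they do in linear groups and in stable groups.

\begin{cor}\label{cor_growth}
Let $G$ be as in Theorem \ref{th_main}, and assume that chains of centralizers in $G$ have bounded length. There is $\epsilon>0$ such that $|A^3|\geq\frac12|A|^{1+\epsilon}$ for every finite $A\subseteq G$ for which $\langle A\rangle$ has no nontrivial abelian normal subgroup.
\end{cor}
\begin{proof}
We may assume $A\neq\emptyset$. Let $m$ bound the number of strict inclusions in a chain of centralizers. Apply the theorem with this $m$, a fixed $s\geq2C$, and $K=2|A^3|/|A|$. Put $B=A\cup A^{-1}\cup\{1\}$, and let $N_j$ be generated by the conjugates of $N$ by $B^j$. For some $j\leq m$,
\[
C_G(N_j)=C_G(N_{j+1})=\bigcap_{b\in B}C_G(N_j)^b .
\]
Hence $\langle A\rangle$ normalizes $C_G(N_j)$. So $Z(C_G(N_j))\cap\langle A\rangle$ is an abelian normal subgroup of $\langle A\rangle$, and must be trivial. It contains the center of the nilpotent group $N_j$. Therefore $N=1$ and $|A|\leq K^{C'}|A|^{1/2}$. Take $\epsilon=1/(2C')$.
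\end{proof}

A simple complex algebraic group of adjoint type is definable in the real field, and its Zariski dense subgroups have no nontrivial abelian normal subgroups. So the corollary contains the product theorem for these groups.

The exponent $C/s$ has the right order. Fix an odd prime $p$, and let $F_k$ be the group of maps $x\mapsto ax+b$ of $\mathbb Z/p^k\mathbb Z$ with $a\equiv1\pmod p$. It has order $p^{2k-1}$. These groups are uniformly definable in one imaginary sort of the distal field $\mathbb Q_p$. By \eqref{eq_cut} and Fact \ref{fact_vc}(1), they have $d$-systems with $d$ independent of $k$. Let $N\leq F_k$ have class at most $s$. Its translations are those by multiples of some $p^j$, with $0\leq j\leq k$. Its linear parts are those congruent to $1$ modulo some $p^i$, with $1\leq i\leq k$. Taking $s$ successive commutators gives $j+si\geq k$. So the index of $N$ is
\[
p^{i+j-1}\geq p^{k/s-1}\geq|F_k|^{1/(2s)}/p .
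\]
Taking $A=F_k$, we see that $C/s$ cannot be replaced by anything below $1/(2s)$.

\section{Finite subgroups}

When $A$ is a subgroup, the factor $|A|^{C/s}$ can be removed if we give up the bound on the class. The groups $F_k$ show that this bound has to be given up.

Macpherson and Tent \cite{MT} proved, using the classification of finite simple groups, that in a class of finite groups with NIP ultraproducts the solvable radical has bounded index. Here the finite groups need not be uniformly definable, and the classification is not used.

Let $\X$ be a $d$-system on $G$ and let $F\leq G$ be finite. For $H$ normal in $F$ and $g\in F$, put
\[
|g|_H=\max_{X\in\X}\mu_H(X\sd X^g).
\]
This function is subadditive, and invariant under inversion and under conjugation in $F$. Moreover $|g^{-1}g'|_H=\max_X\mu_H(X^g\sd X^{g'})$. The next lemma is a metric version of the Baldwin--Saxl argument \cite{BS}.

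\begin{lemma}\label{lem_ball}
For $0<\epsilon\leq1$ there is $J=J(d,\epsilon)$ such that the set
\[
S_\epsilon=\{g\in F:\ |g|_H\leq\epsilon\text{ for all normal subgroups $H$ of }F\}
\]
has at least $|F|/J$ elements.
\end{lemma}
\begin{proof}
Given at most $m$ normal subgroups $H_j$ and $0<\eta\leq1$, apply Lemma \ref{lem_tests} to each $H_j$, with precision $\eta/3$. By (S2), agreement on all these tests partitions $F$ into at most
\[
q(m,\eta)=m^d(3/\eta)^{dC_0}
\]
classes. If $g,g'$ are in the same class, then $|g^{-1}g'|_{H_j}\leq\eta$ for all $j$.

Choose $m$ with $2^m>q(m,\epsilon/2)$, and put $\eta=\epsilon/(4m)$. Consider sequences $(g_j,H_j)_{1\leq j\leq k}$ such that $|g_j|_{H_j}>\epsilon$, and $|g_l|_{H_j}\leq\eta$ for $l>j$. We claim that none has length $m$. Otherwise, for $I\subseteq\{1,\ldots,m\}$, let $g_I$ be the product of the $g_j$, $j\in I$, in increasing order. Let $I\neq I'$ and $j=\min(I\sd I')$, say with $j\in I$. Then $g_{I'}^{-1}g_I=u^{-1}g_jv$, where $u$ and $v$ are products of at most $m$ elements $g_l$ with $l>j$. Hence
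\[
|g_{I'}^{-1}g_I|_{H_j}>\epsilon-2m\eta=\epsilon/2 .
\]
This gives $2^m\leq q(m,\epsilon/2)$, a contradiction.

Take a sequence of maximal length $k<m$. Every $g$ with $|g|_{H_j}\leq\eta$ for all $j\leq k$ lies in $S_\epsilon$, as otherwise the sequence could be extended. By the first paragraph, there are at least $|F|/q(m,\eta)$ such elements.
\end{proof}

\begin{lemma}\label{lem_shrink}
There is $\epsilon=\epsilon(d)\in(0,1)$ with the following property. If $H$ is a nontrivial normal subgroup of $F$, and $F_0\leq F$ is generated by elements $g$ with $|g|_H\leq\epsilon$, then $[F_0,H]\neq H$.
\end{lemma}
\begin{proof}
Apply (S3) to $H$. As $\mu_H$ is invariant under $H$, both cases give $X\in\X$ with $1/(2d)\leq\mu_H(X)\leq1-1/(2d)$. Let $f=1_X-\mu_H(X)$, in the real Hilbert space $L^2(H,\mu_H)$. Then $1/(4d)\leq\|f\|^2\leq1$.

The group $P=H\rtimes F$ acts on $H$ by $x\mapsto hgxg^{-1}$, and so acts orthogonally on this space. For $a\in P$, the function $af$ has the form $1_{X'}-\mu_H(X)$ with $X'\in\X$. By Fact \ref{fact_vc}(2) and (S1), we can partition $P$ into at most $r=r(d)$ parts so that $\|af-a'f\|^2\leq1/(4d)$ for $a,a'$ in the same part. For such $a,a'$ we have $\langle af,a'f\rangle\geq\|f\|^2/2$.

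The operator
\[
\Theta v=\frac1{|P|}\sum_{a\in P}\langle v,af\rangle\,af
\]
is positive semidefinite and commutes with $P$. If $a'$ lies in a largest part, then $\langle\Theta a'f,a'f\rangle\geq\|f\|^4/(4r)$. So the largest eigenvalue $\lambda$ of $\Theta$ is at least $\lambda_0=1/(16dr)$. Its eigenspace $V$ is $P$-invariant and consists of functions of mean zero. In particular, $H$ acts nontrivially on $V$.

Put $\epsilon=(\lambda_0/4)^2$. If $g\in F$ and $|g|_H\leq\epsilon$, then $\|gaf-af\|\leq\sqrt\epsilon$ for all $a\in P$. So for $v\in V$,
\[
\|gv-v\|=\lambda^{-1}\|(g-1)\Theta v\|\leq\lambda_0^{-1}\sqrt\epsilon\,\|v\|=\tfrac14\|v\| .
\]
Use bars for images in the orthogonal group of $V$. Let $Q$ be generated by the $u\in\bar P$ with $\|u-1\|\leq1/4$, in operator norm. It is normal in $\bar P$ and contains $\bar F_0$. For orthogonal operators,
\[
\|[u,u']-1\|\leq2\|u-1\|\,\|u'-1\| .
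\]
So left-normed commutators with $k$ entries among the generators of $Q$ are within $2^{-k-1}$ of the identity. Since $\bar P$ is finite, they are trivial for large $k$, and $Q$ is nilpotent.

Suppose that $[F_0,H]=H$. The same then holds in $P$, so $\bar H=[\bar F_0,\bar H]\leq Q$ and $\bar H\leq[Q,\bar H]$. As $Q$ is nilpotent, $\bar H=1$. But $H$ acts nontrivially on $V$.
\end{proof}

\begin{thm}\label{th_jordan}
Let $G$ be as in Theorem \ref{th_main}. There is $J=J(d)$ such that every finite subgroup $F$ of $G$ has a normal nilpotent subgroup of index at most $J$.
\end{thm}
\begin{proof}
Take $\epsilon$ from Lemma \ref{lem_shrink}, and let $F_0=\langle S_\epsilon\rangle$. This subgroup is normal, and has bounded index by Lemma \ref{lem_ball}. The last term $H$ of its lower central series is normal in $F$ and satisfies $[F_0,H]=H$. By Lemma \ref{lem_shrink}, $H=1$.
\end{proof}

The conclusions of Theorems \ref{th_main} and \ref{th_jordan} involve only the group law. So if either fails for a group interpretable in some theory, that theory has no distal expansion. Nor does it have an NIP expansion which uniformly cuts finite sets in the sort of the group. In particular, we can answer \cite[Question 3.4]{Simon}.

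\begin{cor}
Let $L$ be an infinite field of characteristic $p>0$, definable in an NIP theory. Then some non-realized generically stable type concentrates on $L$. Hence no NIP expansion of $\mathrm{ACF}_p$ uniformly cuts finite sets.
\end{cor}
\begin{proof}
By \cite{KSW}, an infinite NIP field of characteristic $p$ contains $\mathbb F_p^{\mathrm{alg}}$. So $L\rtimes L^\times$ contains $\mathbb F_q\rtimes\mathbb F_q^\times$ for every power $q$ of $p$. If $g$ in this finite group is not a translation, then $[g,\mathbb F_q]=\mathbb F_q$, so $g$ lies in no normal nilpotent subgroup. All normal nilpotent subgroups therefore have index at least $q-1$.

By Theorem \ref{th_jordan}, some non-realized generically stable type concentrates on $L\rtimes L^\times$. Its two coordinate projections are generically stable, and at least one is not realized. The last statement follows from Fact \ref{fact_simon}(2).
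\end{proof}

\section{Incidences}

Let $k\geq2$ and $t\geq1$. Suppose that in a bipartite graph $E(x,y)$, any $k$ distinct vertices $x$ have at most $t$ common neighbors. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, there are $O(n^{2-1/k})$ edges between any two sets of size $n$. Points and lines over finite fields attain this bound for $k=2$.

\begin{thm}\label{th_inc}
Let $E(x,y)$ be definable in $M\models T$, and assume that any $k$ distinct elements $x$ have at most $t$ common neighbors in $M$. If $T$ uniformly cuts finite sets in the sort of $y$, then there is $\epsilon>0$ such that
\[
|E\cap(A\times B)|=O(n^{2-1/k-\epsilon})
\]
for all sets $A$ and $B$ of size at most $n$.
\end{thm}
\begin{proof}
Otherwise there is a sequence of examples with $n\to\infty$ and at least $n^{2-1/k-o(1)}$ edges. Along this sequence, write $a\lesssim b$ for $a\leq n^{o(1)}b$. All estimates below are uniform in the auxiliary indices. After shrinking $B$, we may assume that every $y\in B$ has between $D$ and $2D$ neighbors in $A$, where $|B|D\gtrsim n^{2-1/k}$. In particular $D\gtrsim n^{1-1/k}$.

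Let $U$ be the set of $(k-1)$-element subsets of $A$. A \emph{star} is a triple $(x,u,y)$ where $u\in U$, $x\in A\setminus u$, and $y\in B$ is a common neighbor of $u\cup\{x\}$. The number of stars is at most $tn^k$. On the other hand, it is
\[
\gtrsim|B|D^k\gtrsim n^{2-1/k}D^{k-1}\gtrsim n^k .
\]
It follows that $D\lesssim n^{1-1/k}$. Let $B_u$ be the set of common neighbors of $u$ in $B$. Counting the stars with a given $u$, we get $|B_u|(D-k+1)\leq tn$. So $|B_u|\lesssim n^{1/k}$.

Fix $c\in(0,1/k)$, to be chosen below. Using \eqref{eq_cut}, cut each $B_u$ repeatedly until the pieces have size at most $n^{1/k-c}$. This takes $\lesssim n^c$ members of $\mathcal C$. Call the atoms of the boolean algebra they generate the \emph{cells} of $u$. Each cell contains at most $n^{1/k-c}$ points of $B_u$. For $x\in A\setminus u$, let $\tau_u(x)$ be the set of cells which contain a common neighbor of $u\cup\{x\}$ in $M$. It has at most $t$ elements. For $x\in u$, put $\tau_u(x)=\emptyset$.

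A cell is an intersection of members of $\mathcal C$ and their complements. If it contains no common neighbor of $u\cup\{x\}$, where $x\notin u$, then the intersection of at most $t$ of these sets already contains none. Hence $\tau_u(x)$ is determined by the truth values at $x$ of $\lesssim n^{tc}$ instances of a fixed finite set of formulas. By Fact \ref{fact_vc}(1), there is $d$, independent of $c$, such that for any $u_1,\ldots,u_m\in U$ the tuple $(\tau_{u_j}(x))_{j\leq m}$ takes $\lesssim(mn^{tc})^d$ values. Choose $c$ so that
\[
d(t+1)c<1-1/k .
\]

Pick $m=\lceil3n^c\log n\rceil$ elements $u_j\in U$ independently and uniformly at random. If $\tau_u(x)\neq\tau_u(x')$ for more than $n^{-c}|U|$ sets $u$, the probability that no $u_j$ is among them is at most $n^{-3}$. So some choice of the $u_j$ distinguishes all such pairs $x,x'$. This gives a partition $A_1,\ldots,A_R$ of $A$ with $R\lesssim n^{d(t+1)c}$, in which two elements of the same part have the same $\tau_u$ for all but at most $n^{-c}|U|$ sets $u$.

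Choose $x_i\in A_i$. Call a star $(x,u,y)$ with $x\in A_i$ \emph{good} if $\tau_u(x)=\tau_u(x_i)$, and let $s_i$ be the number of these good stars. At most $tn^{k-c}$ stars fail to be good, so $\sum_is_i\gtrsim n^k$.

Fix $i$. In a good star with $x\in A_i$, the point $y$ lies in $B_u$ and in a cell from $\tau_u(x_i)$. So at most $tn^{k-1+1/k-c}$ pairs $(u,y)$ occur. Next we count the pairs of stars $(x,u,y)$, $(x',u,y)$ with distinct $x,x'\in A_i$. Once $x$, $x'$ and $k-2$ elements of $u$ are chosen, there are at most $t$ choices for $y$, and then at most $2D$ for the last element of $u$. So there are $\lesssim|A_i|^2n^{k-1-1/k}$ such pairs. By Cauchy--Schwarz,
\[
s_i^2\lesssim n^{k-1+1/k-c}\left(s_i+|A_i|^2n^{k-1-1/k}\right).
\]
Hence $s_i\lesssim n^{k-1+1/k}+|A_i|n^{k-1-c/2}$. Summing over $i$ gives
\[
n^k\lesssim Rn^{k-1+1/k}+n^{k-c/2},
\]
which contradicts the choice of $c$.
\end{proof}

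In a distal theory, it is enough to bound the number of common neighbors inside $A\times B$ \cite{CPS}. Here it is not. Add to $\mathbb F_p^{\mathrm{alg}}$ a sort $I$ with a dense linear order without endpoints, and a map $\pi$ from $I$ to the field all of whose fibers are dense. A back-and-forth argument eliminates quantifiers, so the theory is NIP. It uniformly cuts finite sets in $I^2$, which is linearly ordered. But the relation $\pi(y_2)=\pi(x_1)\pi(y_1)+\pi(x_2)$ on $I^2\times I^2$ has $K_{2,2}$-free restrictions with $q^2$ vertices on each side and $q^3$ edges, for every power $q$ of $p$.

Theorem \ref{th_jordan} suggests that the power of $|A|$ in Theorem \ref{th_main} is only the price of bounding the class. Our argument does not show this, because $C'$ depends on $s$.

\begin{question}
Let $G$ be as in Theorem \ref{th_main}. Is there $C$ such that every finite $A\subseteq G$ with $|A^3|\leq K|A|$, $K\geq2$, is covered by $K^C$ cosets of a nilpotent subgroup?
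\end{question}

\end{document}
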